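\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title[A converse to Newburgh's Theorem]{A Converse to Newburgh's Theorem in Algebras of Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the spectrum function is everywhere continuous on a $C^*$-algebra, and when it is everywhere continuous on the algebra of all operators on a Banach space $X$. In the first case this happens precisely when every primitive quotient is scattered, and in the second precisely when every operator on $X$ has totally disconnected spectrum. Both results rest on a perturbation theorem valid in all complex Banach spaces: Any prescribed family of holes of the Weyl spectrum of an operator can be filled with eigenvalues by adding a rank one operator and an arbitrarily small compact operator.
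\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex Banach algebra with identity, and write $\sigma_A(x)$ for the spectrum of $x\in A$. We say that $A$ has \emph{continuous spectrum} if $x\mapsto\sigma_A(x)$ is continuous, for the Hausdorff metric, at every point of $A$. This map is always upper semi-continuous \cite[Theorem 3.4.2]{aup91}, so the only issue is whether a part of the spectrum can disappear under arbitrarily small perturbations. The basic positive result goes back to 1951: Newburgh showed that each neighborhood of a non-empty open and closed subset of $\sigma_A(x)$ meets $\sigma_A(y)$ for all $y$ close to $x$. In particular the spectrum is continuous at $x$ whenever $\sigma_A(x)$ is totally disconnected (\cite{new51}, \cite[Theorem 3.4.4, Corollary 3.4.5]{aup91}). We are concerned here with the problem of deciding which algebras have continuous spectrum.

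Two cases have received particular attention. The first is the algebra $\mathcal L(X)$ of bounded operators on a Banach space $X$. For a separable Hilbert space Conway and Morrel \cite{conmor79} describe all the points of continuity, using the approximation theory of Hilbert space operators; for general $X$ we refer to Burlando's paper \cite{bur88} and survey \cite{bur94}. The familiar discontinuities are built from weighted shifts \cite{aup77, hal82}, which an arbitrary space need not support. Indeed, on a hereditarily indecomposable space all spectra are countable \cite{gowmau93}, so that $\mathcal L(X)$ has continuous spectrum. The second case is that of $C^*$-algebras. Shulman and Turovskii \cite[Section 9]{shutur14} give sufficient conditions for continuous spectrum, and show that this property is not characterized by a radical. They also prove that the spectral \emph{radius} is continuous on every type I $C^*$-algebra, and ask for the converse, which was established by T. Shulman \cite{shu19}. For the spectrum itself, as far as we know, no necessary and sufficient condition has been available in either case.

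We shall show that in both cases continuity occurs only when Newburgh's Theorem, applied in the primitive quotients, forces it. Theorem~\ref{T:LX} proves this for $\mathcal L(X)$, with no hypothesis on $X$, and more generally for all closed unital subalgebras which contain the finite rank operators. Theorem~\ref{T:Cstar} proves it for all $C^*$-algebras. Example~\ref{E:star} shows that the criterion does not extend to arbitrary Banach $*$-algebras.

A \emph{hole} of a compact plane set is a bounded component of its complement. Our discontinuities come from rank one perturbations which fill a hole, as in the classical example with the bilateral shift (\cite{hal82}, \cite[p.106]{aup77}). Brits \cite[Theorem 2.1]{bri18} proved that a finite rank perturbation which fills a hole of the spectrum always gives a discontinuity. He also showed that a hole can be so filled for a left multiplication operator on a Banach algebra, and obtained discontinuities in an extension of that algebra \cite[Theorem 2.2]{bri18}. More recently Hansmann \cite{han26} realized all admissible changes of spectrum by rank one perturbations of suitably chosen Hilbert space operators. In our problem the operator and the algebra are both given, and the main work, done in Theorem~\ref{T:fill}, is to fill the holes of an arbitrary operator on an arbitrary Banach space.

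All spaces are complex. For $T\in\mathcal L(X)$ we abbreviate $\sigma_{\mathcal L(X)}(T)$ to $\sigma(T)$, and we call a norm limit of finite rank operators \emph{approximable}. The \emph{Weyl spectrum} $\sigma_w(T)$ consists of those $\lambda$ for which $\lambda-T$ is not Fredholm of index zero. If $\dim(X)=\infty$ it is a non-empty compact subset of $\sigma(T)$, and it is unchanged by compact perturbations. We shall use two further facts from Fredholm theory \cite[Chapter III]{mul07}. Firstly, if $\zeta\in\partial\sigma_w(T)$ then, by continuity of the index, $\zeta-T$ is not semi-Fredholm; hence it is not bounded below on any closed subspace of finite codimension. Secondly, a component of $\mathbb C\setminus\sigma_w(T)$ is either contained in $\sigma(T)$, or meets $\sigma(T)$ only in isolated eigenvalues of finite algebraic multiplicity.

The rank one case of the criterion in \cite{bri18} amounts to the following calculation. Suppose $Fy=\phi(y)x$ has rank one, and that $\lambda\in\sigma(S+F)\setminus\sigma(S)$. Then $1$ is an eigenvalue of the rank one operator $R=(\lambda-S)^{-1}F$, so
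\begin{equation}\label{R:one}
\phi((\lambda-S)^{-1}x)=1\quad\text{and}\quad R^2=R.
\end{equation}
Since $\lambda-S-tF=(\lambda-S)(1-tR)$ it follows that
\begin{equation}\label{R:inv}
(\lambda-S-tF)^{-1}=\Bigl(1+\frac{t}{1-t}R\Bigr)(\lambda-S)^{-1}\qquad(t\neq1).
\end{equation}
We end this section with the sufficient condition whose converse we are after. It is essentially known (compare \cite[Section 9]{shutur14}), and the proof is included for completeness.

\begin{theorem}\label{T:suff}
Suppose that, for every primitive ideal $P$ of $A$, all elements of $A/P$ have totally disconnected spectrum. Then $A$ has continuous spectrum.
\end{theorem}

\begin{proof}
Let $x_n\to x$ and $\lambda\in\sigma_A(x)$. By \cite[Theorem 4.2.1]{aup91} there is a primitive ideal $P$ with $\lambda\in\sigma_{A/P}(x+P)$. Newburgh's Theorem in $A/P$ gives
\[\dist(\lambda,\sigma_A(x_n))\leq\dist(\lambda,\sigma_{A/P}(x_n+P))\to0.\]
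By compactness the left side tends to zero uniformly on $\sigma_A(x)$. Together with upper semi-continuity this proves the result.
\end{proof}

\section{Compact perturbations and holes}

In Hilbert space the filling of holes by compact perturbations is well understood \cite{aps77, her88, htw88}. In a Banach space we proceed as follows. A small perturbation creates a sequence of eigenvalues just outside the set to be filled, and a rank one perturbation then satisfies \eqref{R:one} because a certain series of simple fractions is constant on that set. Such series originate with Wolff \cite{wol21}; see also \cite{bsz60}, and \cite{wer52} for their use with diagonal operators. Moving $n$ approximate eigenvalues through a distance $\delta$ will cost us a multiple of $\delta\sqrt n$, so we need a version in which the number of poles is controlled. Below, $\#\Lambda$ is the cardinality of $\Lambda$.

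\begin{theorem}\label{T:series}
Let $L\subset\mathbb C$ be compact and non-empty, and let $\epsilon>0$. Then there are numbers $\delta_k>0$ with $\delta_{k+1}\leq\delta_k/2$, non-empty finite sets $\Lambda_k\subset\{z:\dist(z,L)=\delta_k\}$, and non-zero scalars $c_z$, for $z\in\Lambda=\bigcup_{k\geq1}\Lambda_k$, with the following properties:
\begin{itemize}
\item[(a)] $\Lambda$ meets every component of $\mathbb C\setminus L$.
\item[(b)] $\sum_k\delta_k\sqrt{\#\Lambda_k}<\epsilon$.
\item[(c)] $\sum_k\bigl(\sum_{z\in\Lambda_k}|c_z|\bigr)^{1/2}<\infty$.
\item[(d)] $\sum_{z\in\Lambda}c_z/(\lambda-z)=1$ for every $\lambda\in\inte L$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $d(z)=\dist(z,L)$, and list the components of $\mathbb C\setminus L$ as $U_1,U_2,\dots$, with repetitions if there are finitely many. On each $U_k$ the function $d$ assumes all sufficiently small positive values. Let $m(\delta)$ be the area of $\{0<d<2\delta\}$. These bounded sets decrease to the empty set as $\delta\to0$, so $m(\delta)\to0$. We may therefore choose $\delta_k$, with $\delta_{k+1}\leq\delta_k/2$, such that $\Gamma_k=\{d=\delta_k\}$ meets $U_k$ and $32\sqrt{m(\delta_k)}<2^{-k}\epsilon$.

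Let $\Lambda_k$ be a maximal subset of $\Gamma_k$ whose points are at least $\delta_k/16$ apart. The open disks of radius $\delta_k/32$ about these points are disjoint and lie in $\{0<d<2\delta_k\}$. Thus $\delta_k\sqrt{\#\Lambda_k}\leq32\sqrt{m(\delta_k)}$, which gives (b). By maximality there is a Borel map $\nu_k:\Gamma_k\to\Lambda_k$ with $|w-\nu_k(w)|<\delta_k/16$. The points $w$ and $\nu_k(w)$ lie in the same component of $\mathbb C\setminus L$, which gives (a).

Denote by $\mathcal H$ the space of bounded holomorphic functions on $\mathbb C\setminus L$ which tend to zero at infinity, and put $\|h\|_k=\max_{\Gamma_k}|h|$. By the Maximum Principle $|h|\leq\|h\|_k$ on $\{d\geq\delta_k\}$. For $w\in\Gamma_k$ the disk of radius $\delta_k/2$ about $w$ lies in $\{d\geq\delta_{k+1}\}$, so the Schwarz Lemma yields
\begin{equation}\label{R:schwarz}
|h(w)-h(\nu_k(w))|\leq2\|h\|_{k+1}\frac{\delta_k/16}{\delta_k/2}=\frac14\|h\|_{k+1}.
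\end{equation}
Set $r=\delta_1+\max_L|z|$ and $C_k=2^{1-k}r$. We define linear functionals $\ell_k$ on $\mathcal H$ with $|\ell_k(h)|\leq C_k\|h\|_k$, starting from
\[\ell_1(h)=-\frac1{2\pi i}\int_{|z|=r}h(z)\,dz.\]
Given $\ell_k$, the theorems of Hahn-Banach and Riesz represent it by a complex measure $\mu$ on $\Gamma_k$ with $\|\mu\|\leq C_k$. Choose non-zero scalars $c_z$, $z\in\Lambda_k$, such that $\sum_{z\in\Lambda_k}|c_z-\mu(\nu_k^{-1}(z))|\leq C_k/4$, and let
\[\ell_{k+1}(h)=\ell_k(h)-\sum_{z\in\Lambda_k}c_zh(z).\]
Then \eqref{R:schwarz} shows that
\[|\ell_{k+1}(h)|\leq\Bigl|\int(h-h\circ\nu_k)\,d\mu\Bigr|+\frac{C_k}4\|h\|_k\leq\frac{C_k}2\|h\|_{k+1},\]
as required. Also $\sum_{z\in\Lambda_k}|c_z|\leq2C_k$, which gives (c). Each $h\in\mathcal H$ is bounded, so $\ell_k(h)\to0$, and therefore $\ell_1(h)=\sum_{z\in\Lambda}c_zh(z)$. For $\lambda\in\inte L$ the function $h(z)=(\lambda-z)^{-1}$ belongs to $\mathcal H$ and has $\ell_1(h)=1$. This is (d).
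\end{proof}

We recall Mazur's method of constructing basic sequences. If $E\subset X$ is finite dimensional, then by intersecting the kernels of finitely many functionals we find a closed subspace $N(E)$ of finite codimension such that $\|y\|\leq2\|y+w\|$ for $y\in E$ and $w\in N(E)$. Suppose that finite dimensional subspaces $E_1,E_2,\dots$ are selected in succession, with $E_l\subset N(E_1+\cdots+E_k)$ whenever $k<l$. Then for all finite sums with $y_l\in E_l$, and all $k$,
\begin{equation}\label{R:mazur}
\Bigl\|\sum_{l\leq k}y_l\Bigr\|\leq2\Bigl\|\sum_ly_l\Bigr\|\quad\text{and hence}\quad\|y_k\|\leq4\Bigl\|\sum_ly_l\Bigr\|.
\end{equation}
The next result combines this with the device, due to Brunel and Sucheston \cite{brusuc75}, of passing to differences in order to gain unconditionality.

\begin{theorem}\label{T:uncond}
Let $T\in\mathcal L(X)$, let $\zeta_1,\dots,\zeta_n\in\partial\sigma_w(T)$, not necessarily distinct, and let $\eta>0$. Then every closed subspace $M$ of finite codimension in $X$ contains unit vectors $e_1,\dots,e_n$ such that $\|(T-\zeta_j)e_j\|<\eta$ and, for all scalars $a_j$ and $t_j$,
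\begin{equation}\label{R:uncond}
\Bigl\|\sum_jt_ja_je_j\Bigr\|\leq5\max_j|t_j|\,\Bigl\|\sum_ja_je_j\Bigr\|.
\end{equation}
\end{theorem}

\begin{proof}
No $T-\zeta_j$ is bounded below on a closed subspace of finite codimension. So, enumerating the pairs $(j,q)$ with $1\leq j\leq n$ and $q\in\mathbb N$, we can select unit vectors $x_{j,q}\in M$ with $\|(T-\zeta_j)x_{j,q}\|<\eta/8$ whose one dimensional spans satisfy \eqref{R:mazur}. To each tuple $\mathbf q=(q_1<\cdots<q_{2n})$ associate the norm
\[\|a\|_{\mathbf q}=\Bigl\|\sum_{j=1}^na_j(x_{j,q_{2j-1}}-x_{j,q_{2j}})\Bigr\|,\qquad a\in\mathbb C^n.\]
We have $\frac14\max_j|a_j|\leq\|a\|_{\mathbf q}\leq2\sum_j|a_j|$. By the Arzel\`a-Ascoli Theorem these norms can be divided into finitely many classes so that the ratio of two norms in the same class never exceeds $\theta=11/10$. Ramsey's Theorem provides an infinite set $I\subset\mathbb N$ all of whose tuples belong to one class. Fix a tuple $\mathbf q$ from $I$.

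Let $J\subset\{1,\dots,n\}$, and let $a_J$ be obtained from $a$ by replacing the coordinates outside $J$ with zero. Given $N$, choose $p_{j,s}\in I$, for $1\leq j\leq n$ and $1\leq s\leq N+1$, strictly increasing in the lexicographic order of $(j,s)$. For $1\leq s\leq N$ let $\mathbf q_s$ be the tuple whose $j$th pair is $(p_{j,1},p_{j,2})$ if $j\in J$, and $(p_{j,s},p_{j,s+1})$ otherwise. If we average over $s$ the vectors which define $\|a\|_{\mathbf q_s}$, then the terms with $j\in J$ are unchanged and the others telescope. Hence
\[\theta^{-1}\|a_J\|_{\mathbf q}\leq\|a_J\|_{\mathbf q_1}\leq\frac1N\sum_{s=1}^N\|a\|_{\mathbf q_s}+\frac2N\sum_j|a_j|\leq\theta\|a\|_{\mathbf q}+\frac2N\sum_j|a_j|.\]
Letting $N\to\infty$ we get $\|a_J\|_{\mathbf q}\leq\theta^2\|a\|_{\mathbf q}$. By convexity, coordinatewise multiplication by any $t\in[0,1]^n$ has norm at most $\theta^2$. Splitting real and imaginary parts into positive and negative parts, we see that multiplication by any $t\in\mathbb C^n$ has norm at most $4\theta^2\max|t_j|\leq5\max|t_j|$. Finally, the differences $x_{j,q_{2j-1}}-x_{j,q_{2j}}$ have norm at least $1/4$, so their normalizations $e_j$ have all the stated properties.
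\end{proof}

We can now prove the perturbation theorem. Only part (a) is needed for spectral continuity; part (b) says that the holes which we do not select remain unfilled.

\begin{theorem}\label{T:fill}
Let $X$ be an infinite dimensional Banach space, $T\in\mathcal L(X)$ and $\epsilon>0$. Let $L$ be the union of $\sigma_w(T)$ and any family of its holes. Then there are an approximable operator $K$ with $\|K\|<\epsilon$, and a rank one operator $F$, such that $S=T+K+F$ has the following properties:
\begin{itemize}
\item[(a)] There is a nowhere vanishing holomorphic function $v:\inte L\to X$ with $Sv(\lambda)=\lambda v(\lambda)$.
\item[(b)] $L\subset\sigma(S)$, and $\sigma(S)\setminus L$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{itemize}
\end{theorem}

\begin{proof}
The complement of $L$ is a union of components of $\mathbb C\setminus\sigma_w(T)$, including the unbounded one. So $L$ is compact and $\partial L\subset\partial\sigma_w(T)$. Apply Theorem~\ref{T:series} with $\epsilon/80$ in place of $\epsilon$, and put $n_k=\#\Lambda_k$ and $\alpha_k=\sum_{z\in\Lambda_k}|c_z|$. For $z\in\Lambda_k$ take $\zeta_z\in\partial L$ with $|z-\zeta_z|=\delta_k$.

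We first make the points of $\Lambda$ into eigenvalues. Using Theorem~\ref{T:uncond} for $k=1,2,\dots$ in turn, choose unit vectors $e_z$, $z\in\Lambda_k$, which satisfy \eqref{R:uncond} and $\|(T-\zeta_z)e_z\|<\delta_k/n_k$, in such a way that their spans $E_k$ satisfy \eqref{R:mazur}. Let $Y$ be the closed span of all the $E_k$. By \eqref{R:mazur} the coordinate projections $Q_k:Y\to E_k$ have norm at most $4$, and $y=\sum_kQ_ky$ for $y\in Y$. Now an operator from a subspace of $X$ into an $n$-dimensional normed space extends to $X$ with its norm multiplied by at most $\sqrt n$. Indeed, the identity of such a space has $2$-summing norm $\sqrt n$, and $2$-summing operators extend with the same $2$-summing norm \cite[Theorems 4.15 and 4.17]{djt95}. So $Q_k$ has an extension $P_k:X\to E_k$ with $\|P_k\|\leq4\sqrt{n_k}$.

Define $D_k:E_k\to X$ by $D_ke_z=(z-T)e_z$. If $y=\sum a_ze_z\in E_k$ then \eqref{R:uncond} gives $|a_z|\leq5\|y\|$ and
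\[\|D_ky\|\leq\Bigl\|\sum(z-\zeta_z)a_ze_z\Bigr\|+\sum|a_z|\,\|(\zeta_z-T)e_z\|\leq10\delta_k\|y\|.\]
Therefore $K_1=\sum_kD_kP_k$ is approximable, with $\|K_1\|\leq40\sum_k\delta_k\sqrt{n_k}<\epsilon/2$. The operator $T_1=T+K_1$ satisfies $T_1e_z=ze_z$ for every $z\in\Lambda$.

Next we construct $F$, by means of Zenger's Lemma \cite{zen68} (it is applied to approximate eigenvectors in, for instance, \cite{ambmul04}). The argument is short enough to repeat. Let $u=\sum\xi_ze_z$ maximize $\prod_{z\in\Lambda_k}|\xi_z|^{|c_z|}$ on the unit ball of $E_k$; then every $\xi_z$ is non-zero. If $y=\sum a_ze_z$ lies in this ball and $t>0$, then so does $(u+ty)/(1+t)$, whence
\[\sum|c_z|\log|1+ta_z/\xi_z|\leq\alpha_k\log(1+t).\]
Dividing by $t$ and letting $t\to0$ gives $\re\sum|c_z|a_z/\xi_z\leq\alpha_k$. Thus the functional $\phi_k$ on $E_k$ given by $\phi_k(e_z)=\alpha_k^{-1/2}|c_z|/\xi_z$ has norm at most $\alpha_k^{1/2}$. Put
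\[b_z=\alpha_k^{1/2}\frac{c_z}{|c_z|}\xi_z,\qquad x_k=\sum_{z\in\Lambda_k}b_ze_z,\]
so that $\|x_k\|\leq5\alpha_k^{1/2}$ by \eqref{R:uncond}. By Theorem~\ref{T:series}(c) the series $x=\sum_kx_k$ and $\phi=\sum_k\phi_kQ_k$ converge in $Y$ and in its dual. Extend $\phi$ to a bounded functional on $X$, and let $Fy=\phi(y)x$. We have $b_z\phi(e_z)=c_z\neq0$ for all $z\in\Lambda$, so in particular $F$ has rank one.

The accumulation points of $\Lambda$ lie in $\partial L$, so $\Omega=\mathbb C\setminus(\Lambda\cup\partial L)$ is open. For $\lambda\in\Omega$ define
\[v(\lambda)=\sum_k\sum_{z\in\Lambda_k}\frac{b_z}{\lambda-z}e_z,\qquad f(\lambda)=\sum_{z\in\Lambda}\frac{c_z}{\lambda-z}.\]
By \eqref{R:uncond} the $k$th term of the first series has norm at most $5\|x_k\|/\dist(\lambda,\Lambda)$. Hence $v:\Omega\to Y$ is holomorphic, and
\begin{equation}\label{R:v}
(\lambda-T_1)v(\lambda)=x,\qquad\phi(v(\lambda))=f(\lambda).
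\end{equation}
On $\inte L$ we have $f=1$, so there $v(\lambda)\neq0$ and $(T_1+F)v(\lambda)=\lambda v(\lambda)$.

It remains to deal with the components $U_i$ of $\mathbb C\setminus L$. By Theorem~\ref{T:series}(a) the function $f$ has a pole in each $U_i$, so we can pick $\lambda_i\in U_i\setminus\Lambda$ with $f(\lambda_i)\neq1$. We claim that $\lambda_i-T_1-F$ is injective on $Y$. Suppose it annihilates $y\in Y$. By \eqref{R:v}, $\lambda_i-T_1$ annihilates $w=y-\phi(y)v(\lambda_i)$. Since $\lambda_i-T_1$ is injective on $E_k$, and commutes with $Q_k$ on $Y$, we get $Q_kw=0$ for all $k$. So $y=\phi(y)v(\lambda_i)$. Applying $\phi$ gives $\phi(y)=0$, and hence $y=0$.

Let $\mathcal N$ be the Banach space of approximable operators on $X$ which vanish on $Y$, and let $\mathcal O_i$ be the open set of those $N\in\mathcal N$ for which $\lambda_i-T_1-F-N$ is invertible. We show that $\mathcal O_i$ is dense. For $N\in\mathcal N$ the operator $B=\lambda_i-T_1-F-N$ is Fredholm of index zero, and $Y\cap\ker B=\{0\}$ by the claim. If $Z$ is a complement of $BX$, then the Hahn-Banach Theorem gives an operator $G:X\to Z$ which vanishes on $Y$ and maps $\ker B$ bijectively onto $Z$. For $t\neq0$ the equation $By=tGy$ forces $By=Gy=0$, and so $y=0$. Thus $B-tG$, which has index zero, is invertible; that is, $N+tG\in\mathcal O_i$.

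By Baire's Theorem there is $K_2\in\bigcap_i\mathcal O_i$ with $\|K_2\|<\epsilon/2$. Take $K=K_1+K_2$. Then (a) holds because $K_2$ vanishes on $Y$. Together with $\partial L\subset\sigma_w(S)$ this gives $L\subset\sigma(S)$. The rest of (b) follows because no $U_i$ is contained in $\sigma(S)$.
\end{proof}

The isolated eigenvalues in (b) cannot always be avoided, since there is a Riesz operator with no quasinilpotent compact perturbation \cite{west26}. Apart from them, Theorem~\ref{T:fill} describes the spectra of all compact perturbations. Recall that the \emph{Browder spectrum} $\sigma_b(T)$ is what remains of $\sigma(T)$ after the isolated eigenvalues of finite algebraic multiplicity are deleted, and that $T$ satisfies \emph{Browder's Theorem} if $\sigma_b(T)=\sigma_w(T)$. Also, $T$ has the \emph{single-valued extension property} if $(\lambda-T)v(\lambda)=0$ has no non-zero holomorphic solution on any open set. For Hilbert space results of the following kind see \cite{aps77, her88, zhuli11}, and for related work in Banach spaces see \cite{dug18}.

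\begin{corollary}\label{C:browder}
Let $X$ be an infinite dimensional Banach space and $T\in\mathcal L(X)$.
\begin{itemize}
\item[(a)] The Browder spectra of the compact perturbations of $T$ are exactly the unions of $\sigma_w(T)$ with a family of its holes.
\item[(b)] All compact perturbations of $T$ satisfy Browder's Theorem if and only if $\sigma_w(T)$ has no holes.
\item[(c)] All compact perturbations of $T$ have the single-valued extension property if and only if $\sigma_w(T)$ has no holes and no interior points.
\end{itemize}
\end{corollary}

\begin{proof}
If $S-T$ is compact then $\sigma_b(S)$ is the union of $\sigma_w(T)$ with those of its holes which lie in $\sigma(S)$. Every family of holes occurs, by Theorem~\ref{T:fill}(b). This proves (a) and (b). If $\sigma_w(T)$ has no holes and no interior, then $\sigma(S)$ is the union of a nowhere dense set and a countable set. So it has empty interior, and $S$ has the single-valued extension property. Otherwise the union of $\sigma_w(T)$ with all its holes has interior points, and Theorem~\ref{T:fill}(a) applies.
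\end{proof}

\section{Spectral continuity in algebras of operators}

To use Theorem~\ref{T:fill} we need a hole, and one can be produced by winding any continuum around the origin. For $T\in\mathcal L(X)$ we have the implication
\begin{equation}\label{R:wind}
\begin{gathered}
\sigma(T)\text{ is not totally disconnected}\\
\Longrightarrow\quad0\text{ lies in a hole of }\sigma_w(e^{cT})\text{ for some }c\in\mathbb C.
\end{gathered}
\end{equation}
To see this, note that $\dim(X)=\infty$, let $\alpha\neq\beta$ belong to a component $C$ of $\sigma(T)$, and put $c=2\pi i/(\beta-\alpha)$. Since $e^{cT}$ is invertible, $0\notin\sigma_w(e^{cT})$. Suppose $0$ lies in the unbounded component of $\mathbb C\setminus\sigma_w(e^{cT})$. The spectrum meets this component in a relatively closed discrete set, whose removal leaves it connected. So $0$ lies in the unbounded component of $\mathbb C\setminus\sigma(e^{cT})$, and there is a continuous logarithm on $\sigma(e^{cT})$. Then $cz-\log e^{cz}$ is continuous on $C$ with values in $2\pi i\mathbb Z$, and hence constant. This is impossible, because $e^{c\alpha}=e^{c\beta}$ while $c\alpha\neq c\beta$.

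\begin{theorem}\label{T:LX}
Let $X$ be a Banach space, and let $A$ be a closed subalgebra of $\mathcal L(X)$ which contains the identity and the finite rank operators. Then $A$ has continuous spectrum if and only if $\sigma(T)$ is totally disconnected for every $T\in A$.
\end{theorem}

\begin{proof}
A totally disconnected compact set does not separate the plane. So if $\sigma(T)$ is totally disconnected then $\sigma_A(T)=\sigma(T)$, and Newburgh's Theorem gives continuity at $T$.

Conversely, suppose $T\in A$ and $\sigma(T)$ is not totally disconnected. Choose $c$ as in \eqref{R:wind}, and apply Theorem~\ref{T:fill} to $e^{cT}$, with $\epsilon=\|e^{-cT}\|^{-1}$ and with all holes selected. The resulting operators $K$ and $F$ belong to $A$, and $S_0=e^{cT}+K$ is invertible in $A$. We can therefore find a closed disk $\Delta$ about $0$, of radius $\rho>0$, which misses $\sigma_A(S_0)$ and consists of eigenvalues of $S_0+F$. For $\lambda\in\Delta$ and $t\neq1$, formula \eqref{R:inv} exhibits an inverse of $\lambda-S_0-tF$ which belongs to $A$. Thus $\dist(0,\sigma_A(S_0+tF))\geq\rho$ for all $t\neq1$, whereas $0\in\sigma_A(S_0+F)$. So the spectrum is discontinuous at $S_0+F$.
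\end{proof}

For $A=\mathcal L(X)$ we obtain a division of Banach spaces into two classes, which can be described in several ways:

\begin{corollary}\label{C:LX}
For a Banach space $X$ the following are equivalent:
\begin{itemize}
\item[(a)] $\mathcal L(X)$ has continuous spectrum.
\item[(b)] Every operator on $X$ has totally disconnected spectrum.
\item[(c)] Every operator on $X$ has nowhere dense spectrum.
\item[(d)] Every operator on $X$ has the single-valued extension property.
\item[(e)] Every operator on $X$ satisfies Browder's Theorem.
\end{itemize}
They all fail if $X$ is isomorphic to a proper closed subspace, or to a proper quotient, of itself.
\end{corollary}

\begin{proof}
Theorem~\ref{T:LX} gives (a)$\Leftrightarrow$(b). Clearly (b) implies (c), and (c) implies both (d) and (e). If (b) fails, then by \eqref{R:wind} some Weyl spectrum has a hole, so (d) and (e) fail by Corollary~\ref{C:browder}. For the last assertion, a non-invertible operator which is bounded below, or surjective, has a neighborhood of $0$ in its spectrum.
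\end{proof}

\begin{example}
For each non-empty compact metric space $\Omega$, Motakis \cite{mot24} constructs a Banach space $X$ whose Calkin algebra is isomorphic to $C(\Omega)$. If $\Omega$ is countable then so are the essential spectra, and hence the spectra, of all operators on $X$. If $\Omega$ is uncountable then it maps continuously onto $[0,1]$, so some operator has essential spectrum $[0,1]$. By Corollary~\ref{C:LX}, $\mathcal L(X)$ has continuous spectrum exactly when $\Omega$ is countable. The spectral radius, however, is continuous for every $\Omega$. Indeed, the essential spectral radius is continuous because $C(\Omega)$ is commutative, and any spectral value of larger modulus is isolated, so that Newburgh's Theorem applies to it.
\end{example}

\section{Spectral continuity in $C^*$-algebras}

A discontinuity in a quotient does not automatically give one in the algebra itself, since lifting an element may enlarge its spectrum. We overcome this by lifting a rank one perturbation in infinitely many steps, each of which leaves a fixed disk free of spectrum. The tool is the Excision Theorem of Akemann, Anderson and Pedersen \cite[Proposition 2.2]{aap86}: If $\omega$ is a pure state of a $C^*$-algebra $A$, then there is a net $(e_\alpha)$ of positive elements of norm one such that $\omega(e_\alpha)=1$ and $\|e_\alpha ye_\alpha-\omega(y)e_\alpha^2\|\to0$ for each $y\in A$.

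\begin{theorem}\label{T:lift}
Let $A$ be a unital $C^*$-algebra, and let $\pi$ be an irreducible representation of $A$ on a Hilbert space $H$ such that $\pi(A)$ contains the compact operators. Suppose that $a\in A$, that $F\in\mathcal L(H)$ has rank one, and that $\Delta$ is a closed disk of positive radius with
\[\Delta\cap\sigma_A(a)=\emptyset\quad\text{and}\quad\Delta\subset\sigma(\pi(a)+F).\]
Then there is $b\in A$ with $\pi(b)=F$ such that the spectrum is discontinuous at $a+b$.
\end{theorem}

\begin{proof}
Write $F\eta=\phi(\eta)\xi$ with $\|\xi\|=1$. Let $p$ be the orthogonal projection onto $\mathbb C\xi$, and let $\omega$ be the pure state $\omega(y)=\langle\pi(y)\xi,\xi\rangle$. Choose $f,d\in A$ with $\pi(f)=F$, $\pi(d)=p$ and $0\leq d\leq1$. Take a net $(e_\alpha)$ as above and put $g_\alpha=de_\alpha$. From $\omega(e_\alpha)=1$ we get $\pi(e_\alpha)\xi=\xi$, so $\pi(g_\alpha)=p$. Moreover $\|g_\alpha\|\leq1$ and, since $\omega(dyd)=\omega(y)$,
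\begin{equation}\label{R:excise}
\|g_\alpha^*yg_\alpha-\omega(y)e_\alpha^2\|\to0\qquad(y\in A).
\end{equation}
The expression inside the norm is linear in $y$ and bounded by $2\|y\|$, so the convergence is uniform on compact subsets of $A$.

We construct $a_0=a,a_1,a_2,\dots$ in $A$ such that
\[\pi(a_n)=\pi(a)+(1-2^{-n})F,\qquad\sigma_A(a_n)\cap\Delta=\emptyset,\qquad\|a_{n+1}-a_n\|\leq2^{-n-1}\|f\|.\]
Suppose $a_n$ has been found. For $\lambda\in\Delta$ the vector $w=(\lambda-\pi(a))^{-1}\xi$ satisfies $\phi(w)=1$, by \eqref{R:one}. Hence $(\lambda-\pi(a_n))w=2^{-n}\xi$, and so $F(\lambda-\pi(a_n))^{-1}\xi=2^n\xi$. Consequently the elements
\[y_\lambda=2^{-n-1}f(\lambda-a_n)^{-1},\qquad\lambda\in\Delta,\]
all have $\omega(y_\lambda)=1/2$. They form a compact set, so by \eqref{R:excise} there is a single $g=g_\alpha$ with $\|g^*y_\lambda g\|<1$ for every $\lambda\in\Delta$. Then $1-g^*y_\lambda g$ is invertible, and therefore so is $1-gg^*y_\lambda$. Put $a_{n+1}=a_n+2^{-n-1}gg^*f$. The factorization
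\[\lambda-a_{n+1}=(1-gg^*y_\lambda)(\lambda-a_n)\]
shows that $\sigma_A(a_{n+1})$ misses $\Delta$. Since $\pi(gg^*f)=pF=F$, the induction is complete.

The sequence $(a_n)$ converges to an element $a+b$ with $\pi(b)=F$. Its limit satisfies $\sigma_A(a+b)\supset\sigma(\pi(a)+F)\supset\Delta$, although no $\sigma_A(a_n)$ meets $\Delta$.
\end{proof}

A $C^*$-algebra is \emph{scattered} if each of its self-adjoint elements has countable spectrum; see \cite{hur78} for the equivalence of this with the definition by atomic states. By the solution of Pe\l czy\'nski's conjecture, all elements of such an algebra have countable spectrum \cite[Chapter VII]{aup91}. We also need T. Shulman's theorem \cite[Theorem A]{shu19}: The spectral radius is continuous on a $C^*$-algebra $A$ if and only if $A$ is of type I, that is, the image of every irreducible representation contains the compact operators. As usual, spectra in a non-unital algebra are calculated in its unitization.

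\begin{theorem}\label{T:Cstar}
For a $C^*$-algebra $A$ the following are equivalent:
\begin{itemize}
\item[(a)] $A$ has continuous spectrum.
\item[(b)] $\sigma(\pi(x))$ is totally disconnected for every $x\in A$ and every irreducible representation $\pi$ of $A$.
\item[(c)] Every primitive quotient of $A$ is scattered.
\end{itemize}
In particular, every quotient of a $C^*$-algebra with continuous spectrum has continuous spectrum.
\end{theorem}

\begin{proof}
None of the conditions is affected by adjoining an identity, so we assume that $A$ is unital. The primitive quotients of $A$ are the algebras $\pi(A)$ with $\pi$ irreducible, and spectra in $\pi(A)$ agree with operator spectra. So (b)$\Rightarrow$(a) is Theorem~\ref{T:suff}. Countable sets are totally disconnected, so (c)$\Rightarrow$(b) follows from the result quoted above. If (c) fails, then $\sigma(\pi(h))$ is uncountable for some irreducible $\pi$ and some self-adjoint $h\in A$. This set contains a Cantor set, so some continuous function $g:\mathbb R\to[0,1]$ maps it onto $[0,1]$. Then $\sigma(\pi(g(h)))=[0,1]$, and (b) fails.

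Now assume (a). The spectral radius is then continuous, so $A$ is of type I. Suppose that $\sigma(\pi(x))$ is not totally disconnected, where $\pi$ is irreducible. Choose $c$ for $\pi(x)$ as in \eqref{R:wind}. Theorem~\ref{T:fill} gives a compact operator $K$ with $\|K\|<\|e^{-cx}\|^{-1}$, and a rank one operator $F$, such that $\sigma(\pi(e^{cx})+K+F)$ contains a neighborhood of $0$. Since $K\in\pi(A)$, and $\pi(A)$ carries the quotient norm, there is $k\in A$ with $\pi(k)=K$ and $\|k\|<\|e^{-cx}\|^{-1}$. The element $a=e^{cx}+k$ is invertible in $A$. So the hypotheses of Theorem~\ref{T:lift} hold for a sufficiently small disk about $0$, and this contradicts (a). Thus (a)$\Rightarrow$(b).

The final assertion follows because (b) passes to quotients.
\end{proof}

We finish with a pair of algebras. The first shows that continuous spectrum is not preserved by extensions of $C^*$-algebras. The second shows that the converse of Theorem~\ref{T:suff} is false for Banach $*$-algebras in general.

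\begin{example}\label{E:star}
Let $V$ be the diagonal operator on $l^2$ whose entries $t_1,t_2,\dots$ form a dense sequence in $[0,1]$, and let
\[B=\{f(V)+K:f\in C[0,1],\ K\text{ compact}\}.\]
This is an extension of $C[0,1]$ by the compact operators, both of which have continuous spectrum. Being of type I, it has continuous spectral radius. But $B$ acts irreducibly and $\sigma(V)=[0,1]$, so by Theorem~\ref{T:Cstar} it does not have continuous spectrum.

Now let $W$ be the diagonal operator with entries $e^{-n^2}$, and consider the dense $*$-subalgebra
\[A=\{f(V)+WCW:f\in C[0,1],\ C\text{ of trace class}\}\]
of $B$. The pair $(f,C)$ is determined by the operator, and $\|f\|_\infty+\|C\|_1$ is a complete algebra norm. The action of $A$ on $Wl^2$ is faithful and algebraically irreducible, so $A$ is primitive. Since $\sigma_A(V)=[0,1]$, the hypothesis of Theorem~\ref{T:suff} fails. We show that $A$ nevertheless has continuous spectrum.

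Let $y=f(V)+WCW$. For $\lambda\notin f([0,1])$ put
\[N_\lambda=W(\lambda-f(V))^{-1}CW,\qquad D(\lambda)=\det(1-N_\lambda).\]
Then $D$ is holomorphic and $\lambda-y=(\lambda-f(V))(1-N_\lambda)$. If $D(\lambda)\neq0$ then
\[(1-N_\lambda)^{-1}=1+N_\lambda+N_\lambda(1-N_\lambda)^{-1}N_\lambda\in A,\]
so $\lambda\notin\sigma_A(y)$. Suppose that $D$ vanishes on a closed disk $\Delta$, of radius $\rho>0$, which misses $f([0,1])$. If $p_n$ is the projection onto the first $n$ coordinates, then
\[D_n(\lambda):=\det(1-p_nN_\lambda p_n)=\frac{q_n(\lambda)}{\prod_{j\leq n}(\lambda-f(t_j))},\]
where $q_n$ is the characteristic polynomial of the compression of $y$ to $p_nl^2$. As $q_n$ is monic of degree $n$, Cauchy's estimate gives $\max_\Delta|D_n|\geq(\rho/M)^n$, with $M=\|f\|_\infty+\max_\Delta|\lambda|$. On the other hand $\|N_\lambda-p_nN_\lambda p_n\|_1=O(e^{-n^2})$ uniformly on $\Delta$, and the determinant is Lipschitz on bounded subsets of the trace class. So $\max_\Delta|D_n|=O(e^{-n^2})$, which is a contradiction.

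The zeros of $D$ are therefore isolated. Hence each point of $\sigma_A(y)$ is either isolated or of the form $f(t)$. Points of the first kind are approximated by the spectra of nearby elements, by Newburgh's Theorem. The same is true of points of the second kind, because $y\mapsto f(t)$ is a character of $A$. With upper semi-continuity this shows that $A$ has continuous spectrum.
\end{example}

\end{document}
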